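\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\Findmin}{\mbox{\textit{find-min}}}
\newcommand{\Insert}{\mbox{\textit{insert}}}
\newcommand{\Decrease}{\mbox{\textit{decrease}}}
\newcommand{\Meld}{\mbox{\textit{meld}}}
\newcommand{\Delete}{\mbox{\textit{delete}}}
\newcommand{\Deletemin}{\mbox{\textit{delete-min}}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\base}{\mathit{base}}

\begin{document}

\title{Worst-Case Optimal Priority Queues with\\ $\lg n$ Comparisons per Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We determine how many element comparisons a deletion from a priority queue needs when \Findmin{}, \Insert{}, \Decrease{}, and \Meld{} must all run in constant worst-case time. Elmasry and Katajainen achieved about $70\lg n$ comparisons on a queue of $n$ elements. Bounds near the lower bound $\lg n-O(1)$ were known only for structures that give up constant-time \Decrease{} or \Meld{}. We close this gap. For every fixed $k\geq 0$ we give a deterministic linear-space priority queue for the word RAM that supports these four operations in $O(1)$ worst-case time, and \Delete{} and \Deletemin{} in $O(\lg n)$ worst-case time with at most $\max\{0,\lg n-k\}$ element comparisons. The constant $k$ cannot be replaced by any function that tends to infinity.
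\end{abstract}

\section{Introduction}

A meldable priority queue stores elements of a totally ordered set under the operations \Findmin{}, \Insert{}, \Decrease{}, \Meld{}, \Delete{}, and \Deletemin{}. Any such structure can sort. Hence, if an insertion makes $O(1)$ element comparisons, a deletion from a queue of $n$ elements needs $\lg n-O(1)$ of them, where $\lg$ is the binary logarithm. Call a priority queue \emph{worst-case optimal} if the first four operations take $O(1)$ time and the last two $O(\lg n)$ time, all in the worst case. We ask whether a worst-case optimal priority queue can also meet the lower bound on comparisons.

The time bounds are well understood. Fibonacci heaps \cite{FT87} attain them in the amortized sense. In the worst case, run-relaxed heaps \cite{DGST88} attain all but the bound for \Meld{}, and Brodal's meldable queues \cite{Bro95} all but that for \Decrease{}. Brodal \cite{Bro96} gave the first worst-case optimal priority queue. Elmasry and Katajainen \cite{EK11} simplified it and bounded the comparisons per deletion by about $70\lg n$. Brodal, Lagogiannis, and Tarjan \cite{BLT25} then obtained the optimal time bounds on a pointer machine with their strict Fibonacci heaps, and Majerech \cite{Maj19} described a variant that discards fewer comparison outcomes. Recent work on working-set heaps \cite{HHRTT24,HHRT26,HIRR26} refines the cost of a deletion in another direction, and only up to constant factors.

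Small comparison counts have required giving up an operation. Without constant-time \Decrease{} and \Meld{}, the bound $\lg n+O(1)$ is achieved by multipartite priority queues \cite{EJK08b}, by bipartite binomial heaps \cite{EJK17}, and even in place \cite{EEK14}. With \Decrease{} alone, the best bound we know of is $\lg n+O(\lg\lg n)$ \cite{EJK08a}. With \Meld{} alone, it is $2\lg n+O(1)$ \cite{EJK10}. Table~\ref{table:results} collects these results. We show that no operation has to be given up.

\begin{enumerate}
\item We construct a worst-case optimal priority queue whose deletions make at most $\lg n+O(1)$ element comparisons (\S\ref{sec:structure}--\S\ref{sec:analysis}).
\item We show that the additive term can be moved to the constant-time operations, which gives $\lg n-k$ for any fixed $k$ (\S\ref{sec:bags}). The sorting bound leaves no further room (\S\ref{sec:summary}).
\end{enumerate}

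\begin{table}[tb]
\caption{Worst-case number of element comparisons per deletion. All the structures support \Findmin{} and \Insert{} in constant worst-case time. A dash marks an operation that is not supported in constant worst-case time.\label{table:results}}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Data structure} & \Decrease{} & \Meld{} & \Deletemin{}\\
\hline
Multipartite and bipartite heaps \cite{EJK08b,EJK17} & -- & -- & $\lg n+O(1)$\\
Two-tier relaxed heaps \cite{EJK08a} & $O(1)$ & -- & $\lg n+O(\lg\lg n)$\\
Meldable priority queues \cite{EJK10} & -- & $O(1)$ & $2\lg n+O(1)$\\
Elmasry and Katajainen \cite{EK11} & $O(1)$ & $O(1)$ & $\approx 70\lg n$\\
Strict Fibonacci heaps \cite{BLT25} & $O(1)$ & $O(1)$ & $O(\lg n)$\\
This paper & $O(1)$ & $O(1)$ & $\lg n$\\
\hline
\end{tabular}
\end{center}
\end{table}

We borrow several ideas. Tournament trees are classical \cite{Knu98}, and Chan \cite{Cha13} used them to support \Decrease{}. Reducing violations by exchanging subtrees of equal rank goes back to \cite{DGST88}. Letting small elements guard lists of violations, and exchanging a decreased element with the minimum, are from \cite{Bro96,EK11}. From \cite{BLT25} we take the pigeonhole principle as a substitute for counters, and the use of one flag to retire a queue's bookkeeping in a \Meld{}. Prefix minima over ranks appear in \cite{EJK08b}, and an amortized way to maintain such minima under decreases appears in \cite{HHRTT24}.

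Three ingredients are new, as far as we know. First, the matches won by an element need not form a path. This allows a violation reduction on perfect trees that is never obstructed by violations guarded elsewhere, an obstruction noted in \cite{EK11}. Second, the violations left behind by a \Meld{} are shared among several guards, which are placed high enough in the tournaments to pay for them. Third, a deletion postpones part of its work, and the constant-time operations complete it in exchange for work that they leave to the next deletion.

Our model is the word RAM with multiplication, in which the most significant bit of a word can be found in constant time \cite{FW93}. Uninitialized memory is allocated and released in constant time. The operations \Decrease{} and \Delete{} receive the queue and a handle to the element. Elements are accessed only by comparisons. We take them to be distinct, since ties can be broken by handle address without an extra element comparison.

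\section{Description of the Data Structure}\label{sec:structure}

The elements compete in $B$-ary tournaments whose nodes keep their children sorted. When an element leaves, each match it has won is replayed by one binary search. On perfect trees this alone costs $\lg n+O(1)$ comparisons, so all other work must be paid for by matches that need no replay. We use the following constants, which we have not tried to keep small:
\begin{gather*}
b=16,\quad B=2^b,\quad g=7,\quad c=gb,\quad \lambda=7Bc,\\
s=14gB\lambda,\quad C=2sB^{g+1},\quad K=16C^2.
\end{gather*}
A queue with at most $s$ elements is a sorted list. We now describe a queue with $n>s$ elements.

\subsection*{The Forest}

Every node has a \emph{rank} $r\geq0$ and \emph{weight} $B^r$. An inner node of rank $r$ has exactly $B$ children, all of rank $r-1$. A leaf may have any rank. Let $W$ be the total weight of the leaves, which is also that of the roots, and let $H=\lfloor\log_B W\rfloor$. No rank exceeds $H$.

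Each element is stored in a \emph{cell} and is called the \emph{value} of that cell. Cells are compared by their values. A cell $x$ \emph{owns} exactly one leaf, whose rank is $\base(x)$, and possibly some inner nodes of distinct larger ranks. Its highest node is its \emph{top}, and $\rank(x)$ is the rank of the top. A node has at most one owner. A leaf without an owner is a \emph{hole}. A hole has value $\infty$ and is its own top.

An owned inner node keeps a list of some of its children, which are said to be \emph{attached}. All other nodes, including the roots, are \emph{detached}. An attached child with the same owner as its parent is the \emph{feeder} of that parent. A \emph{run} of $x$ is a maximal sequence of inner nodes of $x$, each of which is the feeder of the next. Finally, each cell has an integer \emph{quota} $q(x)\geq0$, which is the number of violations it may have to release.

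\begin{description}
\item[(I1)] The attached children of a node $u$ have owners and are listed in increasing order of these owners, none of which is smaller than the owner of $u$. Each attached child is the feeder of $u$ or the top of its owner.
\item[(I2)] If $v$ ends a run of a cell and $u$ begins its next run, then $\rank(u)-\rank(v)>g$.
\item[(I3)] $g\cdot q(x)\leq\base(x)$ for every cell $x$.
\end{description}

The \emph{price} of a cell $x$ with $i$ inner nodes in $j$ runs is
\[
\pi(x)=b\cdot i+c\cdot j+c\cdot q(x).
\]
It will cover the cost of taking $x$ out of the tournaments. A cell of price $0$ is \emph{bare}.

\begin{lemma}\label{lem:price}
Every cell $x$ satisfies $\pi(x)\leq b\cdot\rank(x)+c$.
\end{lemma}

\begin{proof}
The inner nodes of $x$ have distinct ranks between $\base(x)+1$ and $\rank(x)$. By (I2), $i+g(j-1)\leq\rank(x)-\base(x)$. Since $c=gb$, we get $bi+cj\leq b(\rank(x)-\base(x))+c$. By (I3), $c\cdot q(x)\leq b\cdot\base(x)$.
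\qed
\end{proof}

\subsection*{The Front and the Violations}

A sequence of $s+1$ cells forms the \emph{front}, and the other cells form the \emph{body}. Throughout, $y$ denotes the last cell of the front.

\begin{description}
\item[(I4)] The front holds the $s+1$ smallest elements in increasing order. The tops of its cells are detached, and all its cells except possibly $y$ are bare.
\end{description}

A \emph{violation} is a hole, or a body cell whose top is detached. Every violation is stored in exactly one of three kinds of places: a \emph{guarded list}, the \emph{backlog}, or the \emph{violation structure}.

A queue may have many guarded lists. Each cell with a positive quota points to one of them and is a \emph{guard} of it. The backlog is a single list, together with a counter $a$ that is at least its length.

\begin{description}
\item[(I5)] The length of a guarded list is at most the sum of the quotas of its guards. Each guard is smaller than every violation in its list.
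\end{description}

The violations in the violation structure are \emph{active}. They are kept in one \emph{bucket} per rank. A bucket is divided into sorted \emph{groups} of exactly $B$ members, except that one group may be short. We add a violation to the short group by binary insertion, starting a new group if necessary. When we remove a violation from a full group, we refill that group from the short group, if there is one. Either action takes at most $b$ comparisons. A bucket with at least $4B$ members is \emph{overfull}.

A bucket may designate one of its cells as its \emph{leader}, and each leader is marked either \emph{fresh} or \emph{checked}. The violation structure also has a counter $e\geq0$. Let $N_r$ be the number of active violations of rank at least $r$.

\begin{description}
\item[(I6)] $N_r\leq 5B(H-r+1)+e$ for $0\leq r\leq H$.
\item[(I7)] For every active cell $x$ there is a leader of rank at most $\rank(x)$ that is not larger than $x$. Of two checked leaders, the one of higher rank is the smaller.
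\end{description}

\subsection*{Two Potentials}

The first potential measures postponed comparisons. Define the \emph{debt} $D$ and its \emph{ceiling} $P$ by
\begin{gather*}
\Phi=3\cdot\#\{\text{fresh leaders}\}+\#\{\text{checked leaders}\}+4b\cdot e,\\
D=\pi(y)+c\cdot a+\Phi,\qquad P=4H+5bB.
\end{gather*}

The second potential measures weight. Call a cell \emph{heavy} if its base is positive. Let $f(0)=0$, and for $M>0$ let $f(M)=s\,(B^{gq}+2q+2)$ with $q=\lceil M/s\rceil$. The function $f$ is non-decreasing. Put
\[
\Psi=W+\sum_{x\text{ heavy}}\bigl(2q(x)+2\bigr)+f(a).
\]
The following two invariants hold between operations.

\begin{description}
\item[(I8)] $e<B-3$ and $D\leq P$.
\item[(I9)] $\Psi\leq\varphi(n)$, where $\varphi(n)=K(n-\sqrt n/2)$.
\end{description}

By (I9) we have $n\leq W\leq Kn$, and hence $bH\leq\lg n+O(1)$. Whenever $e<B-3$,
\begin{equation}\label{eq:basic}
N_r\leq 6B(H-r+1)\qquad\text{and}\qquad\Phi\leq3(H+1)+4bB\leq P.
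\end{equation}
Also $P\leq cB(H+1)$, so (I8) gives $a\leq B(H+1)$.

\subsection*{Representation}

A handle points to a record that is cross-linked with the element's cell, so an element can change cells in constant time. A node points to its parent, children, and owner. We keep doubly-linked lists of the nodes of each cell in rank order, of the heavy cells, of the active violations, and of the members of the backlog and of each guarded list. The quantities $W$, $H$, and $D$ are maintained explicitly.

When a violation becomes active, it receives a pointer to the header of the violation structure. A \Meld{} \emph{retires} one violation structure by flagging its header and returning its other storage in one step; for this purpose its fixed-size records are chained together. The header is reference counted. Thus we can tell in constant time whether a violation is still active, and remove it from wherever it is stored.

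Let $w$ be the word length. Ranks are $O(w)$, so a bit vector of $O(1)$ words gives the highest overfull bucket in constant time. To find a bucket from its rank, we store pointers to the buckets, in order of creation, in a resizable array with constant worst-case operation times (see the appendix of \cite{EK11}). A position in this array has $O(\lg w)$ bits. Hence a row of positions for $\Theta(\sqrt w)$ consecutive ranks fits in $O(1)$ words. The rows in use are kept in a second resizable array, and one more packed row records their positions. Buckets are thus found and created in constant time. Each deletion rebuilds this directory in $O(H)$ time, so its size remains $O(H+1)$.

\section{Transformations}\label{sec:transformations}

The \emph{charge} of a computation is the number of element comparisons it makes plus the increase it causes in $D$. Each transformation in this section preserves (I1)--(I7). The first four take constant time.

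\begin{description}
\item[Filing a violation $x$.] Remove $x$ from where it is stored, if anywhere, and add it to the bucket of its current rank. If $x$ is a cell, and the bucket has no leader or a larger one, make $x$ the fresh leader. Increase $e$ by one, unless the filing is part of a violation reduction.

A filing makes at most $2b+1$ comparisons, so its charge is at most $6b+4<c$. Neither the rank nor the value of a leader ever increases. Hence, if $x$ was a leader, the leader of its new bucket takes over its role in (I7).

\item[Thawing.] To thaw at a guard $x$, decrease $q(x)$ by one and file one member of its guarded list, if the list is non-empty. To thaw the backlog when $a>0$, decrease $a$ by one and file one member, if there is any.

\item[Rebasing a cell $x$ to rank $\rho$.] Detach the leaf of $x$, turn it into a hole, and file the hole. Give $x$ a new leaf of rank $\rho$, which is a root. If $x$ is in the body and has no inner nodes, file $x$. We rebase only cells of quota $0$, and use $\rho>0$ only for bare cells that have just left a front.

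\item[Stripping a node $v$.] Here $v$ is an inner node that has an owner $p$ and no feeder, so $v$ begins a run. Take $v$ away from $p$. If $v$ has attached children, give it to the owner $z$ of the first one. That child becomes the feeder of $v$, and $v$ becomes the top of $z$. Otherwise leave $v$ without an owner. Then distinguish two cases.
\begin{itemize}
\item The node $v$ was the feeder of its parent. Detach $v$, and if it has a new owner, attach it again by binary search with at most $b$ comparisons. The parent now has no feeder.
\item The node $v$ was not a feeder. Detach it if it is attached, and file $z$ if $z$ exists. If $v$ was the top of $p$ and $p$ is in the body, file $p$ as well. The new top of $p$ is detached by (I1).
\end{itemize}
Invariant (I1) is preserved because $z>p$. Invariant (I2) is preserved because $p$ loses the first node of a run, while $z$ extends its last run or starts its first.
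\end{description}

\subsection*{Violation Reductions}

Suppose that the bucket of rank $r$ is overfull. Classify its members according to whether they are holes and whether their tops are roots. Among any $4B$ members we find $B$ of the same class, none of which is the leader. Remove these from the bucket and let $v_1,\ldots,v_B$ be their tops. We first bring these nodes under a common detached parent $u$ that has no owner. If they are roots, we create $u$. Otherwise we proceed as follows.

\begin{enumerate}
\item Among the parents of $v_1,\ldots,v_B$, let $u$ be one with the largest owner, counting a missing owner as $\infty$.
\item Exchange each child of $u$ that is not among the $v_i$ with some $v_i$ that is not a child of $u$, moving whole subtrees. A moved child that was attached to $u$, and was not its feeder, is attached to its new parent by binary search. Every other moved node is left detached.
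\item If $u$ has an owner, strip $u$. As long as the node just stripped was a feeder and fewer than $g$ nodes have been stripped, strip its parent too.
\end{enumerate}

Now, if the $v_i$ are holes, delete them, so that $u$ becomes a hole, and file $u$. Otherwise sort their owners, attach all the $v_i$ to $u$, give $u$ to the smallest of these owners, and file that cell.

\begin{lemma}\label{lem:reduction}
A violation reduction takes constant time, preserves (I1)--(I7), leaves $\Psi$ unchanged, and does not increase $\pi(y)$. It removes $B$ active violations of rank $r$ and files at most three violations. Its charge is at most $4b(B-3)$.
\end{lemma}

\begin{proof}
Suppose that step 2 attaches a node to a new parent. Then $u$ has an owner $p$. By the choice of $u$, the new parent has an owner too. That owner is smaller than $p$, since a cell owns at most one node of each rank. Hence (I1) is preserved. The new parent had fewer than $B$ attached children, so the search costs at most $b$ comparisons. After step 2 no child of $u$ is attached, so step 3 leaves $u$ detached and without an owner.

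Only $p$ can violate (I2), namely when step 2 moves the feeder of $u$ away. If step 3 reaches the end of the run containing $u$, then any later run of $p$ is already far enough above, and $p$ has no more runs than before. Otherwise step 3 strips $g$ nodes. This restores (I2), and $p$ has at most one more run than before. Since $c=gb$, the price of $p$ does not increase in either case. The cell $y$ gains no nodes, because its top is detached and it is not active. Thus $\pi(y)$ does not increase.

Only the last strip can file anything, and it files at most two cells. With the final filing this makes three. The $B$ removed violations were not leaders, so (I7) is preserved. Every $N_j$ with $j\leq r$ decreases. We reduce only at the highest overfull rank, so for $j>r$ we end with
\begin{equation}\label{eq:high}
N_j\leq(4B-1)(H-j+1)+3\leq5B(H-j+1).
\end{equation}
This gives (I6). No quota, no base, and no term of $\Psi$ changes.

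The removals, the searches in step 2, and the final sorting each take at most $Bb$ comparisons. Step 1 takes at most $B$, and the searches in step 3 at most $gb$. Each filing has charge at most $2b+4$. The total is at most $3Bb+B+13b+12\leq4b(B-3)$.
\qed
\end{proof}

To \emph{restore}, we repeat the following while $e\geq B-3$: reduce at the highest overfull rank, if there is one, and subtract $B-3$ from $e$. In addition, whenever $H$ drops by one we add $5B$ to $e$, which keeps (I6) valid.

\begin{lemma}\label{lem:restore}
Restoring preserves (I1)--(I7), takes $O(1+e)$ time, and has charge at most $0$.
\end{lemma}

\begin{proof}
Consider one round, with a reduction at rank $r$. For $j\leq r$, the number $N_j$ falls by at least $B-3$. For $j>r$, and for all $j$ if no bucket is overfull, (\ref{eq:high}) holds. Hence (I6) survives the subtraction. The subtraction lowers $D$ by $4b(B-3)$, which covers the charge of the reduction.
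\qed
\end{proof}

\subsection*{Paying the Debt}

A \emph{work step} performs the first of the following actions that applies, and then restores.
\begin{itemize}
\item If $a>0$, thaw the backlog.
\item If $q(y)>0$, thaw at $y$.
\item If $y$ has an inner node, detach the leaf of $y$ and strip the lowest inner node of $y$.
\end{itemize}

\begin{lemma}\label{lem:work}
Assume that $e<B-3$. A work step takes constant time and has charge at most $0$. It lowers $D$ by at least $1$ and by at most a constant. If no work step applies, then $y$ is bare, $a=0$, and $D\leq P$.
\end{lemma}

\begin{proof}
A thaw lowers $\pi(y)+ca$ by $c$ and makes at most one filing, whose charge is less than $c$. Stripping a feeder lowers $\pi(y)$ by $b$ and makes at most $b$ comparisons. Stripping any other node of $y$ removes a whole run. This lowers $\pi(y)$ by $b+c$ and makes at most one filing, as $y$ is not in the body. In each case the charge is at most $0$ and $D$ strictly decreases. Restoring has charge at most $0$ and so does not increase $D$. The whole step changes only a constant number of nodes, leaders, and counters, each by a bounded amount. If no step applies, then $D=\Phi\leq P$ by (\ref{eq:basic}).
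\qed
\end{proof}

To \emph{settle}, we restore and then perform work steps while $D>P$. This establishes (I8).

\section{Priority-Queue Operations}\label{sec:operations}

When a sorted list reaches $s+1$ elements, it becomes a front whose cells have leaves of rank $0$, and all invariants hold. A deletion from a queue of $s+1$ elements turns the front back into a list and discards the forest, which has constant size by (I9). To meld a list with another queue, we insert its elements one at a time. The remaining cases are as follows.

\begin{description}
\item[\Findmin{}:] Return the first element of the front.

\item[\Decrease{}:] If the element is in the front, sort the front elements again among the front cells. Otherwise let $x$ be its cell. If the new value is smaller than that of $y$, move the element of $y$ to $x$, and sort the decreased element into the front. In either event detach the top of $x$ and file $x$. Finally, settle.

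Neither $x$ nor $y$ has increased in value, and their tops are detached, so (I1) and (I5) still hold. The other cells whose values change are bare.

\item[\Insert{}:] Put the element into a new body cell with a new leaf of rank $0$, and continue as in \Decrease{}.

\item[\Meld{}:] Name the queues $Q_1$ and $Q_2$ so that $y_1<y_2$, where subscripts indicate the queue. Unite the forests and the lists of heavy cells. Sort the $2s+2$ front elements. Place the smaller half in the front cells of $Q_1$ and the larger half in those of $Q_2$, both in order. The value of $y_1$ does not increase, and that of $y_2$ is unchanged. The front of $Q_1$ becomes the new front, and the front cells of $Q_2$ join the body. Next, form a list $L$ and an upper bound $M$ on its length.
\begin{description}
\item[Case 1: $H_2<\lambda(H_1+1)$.] Keep the violation structure and the backlog of $Q_1$. Retire the violation structure of $Q_2$. Let $L$ consist of the active violations and the backlog of $Q_2$, and let $M$ be $a_2$ plus the number of these active violations.
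\item[Case 2: $H_2\geq\lambda(H_1+1)$.] Keep the violation structure of $Q_2$ and retire that of $Q_1$. The new backlog consists of the active violations and the backlog of $Q_1$. Its counter $a$ is $a_1$ plus the number of these active violations. Let $L$ be the backlog of $Q_2$, and let $M=a_2$.
\end{description}
If $M>0$, make $L$ a guarded list: rebase each of the $s$ bare cells from the front of $Q_2$ to rank $g\lceil M/s\rceil$, and make it a guard of $L$ with quota $\lceil M/s\rceil$. Then file all $s+1$ cells from that front, and settle.

The new guards are smaller than $y_2$, which is smaller than every member of $L$. Hence (I5) holds, and (I3) holds by construction.

\item[\Deletemin{}:] Perform the following five steps.
\begin{enumerate}
\item Perform work steps until $y$ is bare and $a=0$.
\item \emph{Sweep} the leaders in order of increasing rank. Retain the first one, and let $m$ always denote the last leader retained. For each later leader $\ell$, decide whether $\ell<m$. If both are checked, this is known from (I7); otherwise compare them. If $\ell<m$, retain $\ell$; if not, $\ell$ ceases to be a leader. At the end, mark all retained leaders as checked.
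\item Remove the final $m$ from its bucket and append it to the front as the new $y$. In every bucket of rank at least $\rank(m)$, find the smallest cell, if any, by scanning the group minima, and make it the fresh leader. Remove the first cell of the front and return its element. Its leaf becomes a hole. File this hole and restore.
\item Perform $K$ cleaning steps, described below, and restore after each.
\item Settle.
\end{enumerate}

\item[\Delete{}:] Decrease the element to $-\infty$ and call \Deletemin{}.
\end{description}

A \emph{cleaning step} performs the first of the following actions that applies, and otherwise does nothing.
\begin{itemize}
\item If there is a heavy cell $x$, thaw at $x$ if $q(x)>0$, and rebase $x$ to rank $0$ if $q(x)=0$.
\item If there is an active hole of rank at least $H-1$, delete it as follows. If it has a parent, that parent has rank $H$ and is a root. Delete the parent, so that its children become detached roots, and file every body cell whose top has thereby changed or been detached. The hole is now a root and is deleted.
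\end{itemize}
The two highest buckets have constant size by (\ref{eq:basic}), so the second action takes constant time. An owned root is the last node of a run, so deleting it preserves (I2).

\begin{lemma}\label{lem:correct}
In \Deletemin{}, the cell $m$ is the smallest cell of the body, and (I1)--(I7) are preserved.
\end{lemma}

\begin{proof}
After step 1 all front cells are bare and the backlog is empty. Let $x$ be the smallest body cell. If its top were attached, the owner of the parent would be a smaller cell with an inner node. If $x$ were in a guarded list, it would have a smaller guard. Neither such cell is bare, so it would lie in the body, which is a contradiction. Thus $x$ is active, and by (I7) it is a leader.

The sweep retains exactly the leaders that are smaller than all leaders of lower rank. It therefore preserves (I7) and ends with $m=x$. Consequently (I4) holds after step 3. That step leaves the leaders of rank below $\rank(m)$ in place and gives every other active cell a leader in its own bucket, so (I7) holds again. The rest follows from \S\ref{sec:transformations}.
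\qed
\end{proof}

\section{Analysis of the Operations}\label{sec:analysis}

We first show that the forest stays light. Filing, stripping, thawing, and violation reductions never increase $\Psi$. We also use the bounds $K/2\leq\varphi(n+1)-\varphi(n)\leq K$.

\begin{lemma}\label{lem:weight}
Every operation preserves (I9).
\end{lemma}

\begin{proof}
A \Decrease{} does not increase $\Psi$, and an \Insert{} increases it by at most $1$.

Consider \Meld{}. Let $h=\min\{H_1,H_2\}$ and $n'=\min\{n_1,n_2\}$. Creating the guards increases $\Psi$ by at most $f(M)$. By (\ref{eq:basic}) and the bound on $a$, the number of active violations of $Q_i$ plus $a_i$ is at most $7B(H_i+1)$.

In Case 1 we have $H_2+1\leq\lambda(h+1)$, and so $M\leq7B\lambda(h+1)$. In Case 2 the term $f(M)=f(a_2)$ is already part of $\Psi_2$. There the only new term is $f(a)$, where $a\leq7B(H_1+1)=7B(h+1)$. In both cases, therefore,
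\[
\Psi\leq\Psi_1+\Psi_2+f\bigl(7B\lambda(h+1)\bigr).
\]
For $q=\lceil7B\lambda(h+1)/s\rceil$, the choice of $s$ gives $gq\leq(h+1)/2+g$. Moreover $B^h\leq\min\{W_1,W_2\}\leq Kn'$. Hence the last term above is at most
\[
2sB^{gq}\leq CB^{h/2}\leq C\sqrt{Kn'}=K\sqrt{n'}/4.
\]
On the other hand $\sqrt{n_1}+\sqrt{n_2}-\sqrt{n_1+n_2}\geq\sqrt{n'}/2$. Thus $\varphi(n_1+n_2)$ exceeds $\varphi(n_1)+\varphi(n_2)$ by at least $K\sqrt{n'}/4$, and (I9) holds.

Consider \Deletemin{}, and let $n$ be the size afterwards. Steps 1--3 do not increase $\Psi$, so they leave $\Psi\leq\varphi(n)+K$. Every cleaning step that does something lowers $\Psi$ by at least $1$. Indeed, a thaw lowers it by $2$; a rebasing adds $1$ to $W$ but removes a term equal to $2$; and deleting a hole lowers $W$. If all $K$ cleaning steps do something, (I9) follows.

Otherwise, at some point there is no heavy cell and no active hole of rank at least $H-1$. Then all quotas are $0$ by (I3), so the guarded lists are empty. The backlog is empty too, so all holes are active. By (\ref{eq:basic}),
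\[
W\leq n+\sum_{j\geq2}6B(j+1)B^{H-j}\leq n+B^H/2\leq n+W/2.
\]
Hence $\Psi=W\leq2n\leq\varphi(n)$.
\qed
\end{proof}

\begin{lemma}\label{lem:fast}
The operations \Findmin{}, \Insert{}, \Decrease{}, and \Meld{} take constant worst-case time.
\end{lemma}

\begin{proof}
Apart from settling, each of them takes constant time and makes a constant number of filings. By Lemmas \ref{lem:restore} and \ref{lem:work}, it suffices to show that $D\leq P+O(1)$ when settling begins. None of these operations lowers $H$, so this is clear for \Insert{}, \Decrease{}, and Case 1 of \Meld{}. In Case 2, before the filings,
\[
\pi(y_1)+ca\leq P_1+6Bc(H_1+1)\leq\lambda(H_1+1)\leq H_2.
\]
Together with (\ref{eq:basic}) this gives $D\leq H_2+3(H_2+1)+4bB\leq P$.
\qed
\end{proof}

\begin{lemma}\label{lem:delete}
The operations \Deletemin{} and \Delete{} take $O(\lg n)$ worst-case time and make at most $\lg n+O(1)$ element comparisons.
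\end{lemma}

\begin{proof}
It suffices to treat \Deletemin{}. Throughout the operation $n-1\leq W\leq Kn$, so $H$ and $P$ vary by only $O(1)$. We bound the charge of each step.

Steps 1 and 5 have charge at most $0$ by Lemmas \ref{lem:restore} and \ref{lem:work}. Step 4 takes constant time and has charge $O(1)$.

In step 2, assign each comparison to a leader. If $\ell$ is fresh, assign it to $\ell$. If $\ell$ is checked, then $m$ is fresh; assign the comparison to $\ell$ if $\ell$ is not retained, and to $m$ otherwise, in which case $m$ is superseded. A fresh leader receives at most two comparisons, and its contribution to $\Phi$ falls by at least two. A checked leader receives at most one, and only when its contribution disappears. So step 2 has charge at most $0$.

In step 3, let $r=\rank(m)$. By (\ref{eq:basic}), the buckets of rank at least $r$ contain at most $N_r/B+(H-r+1)\leq7(H-r+1)$ groups. This bounds the comparisons in the scan. The fresh leaders add at most $3(H-r+1)$ to $\Phi$. The new $y$ adds at most $br+c$ to $D$ by Lemma \ref{lem:price}. Hence the charge of step 3 is at most
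\[
10(H-r+1)+br+O(1)\leq bH+O(1).
\]

The number of comparisons equals the total charge, plus the initial debt, minus the final debt. The initial debt is at most $P+O(1)$, even if $P$ is taken at the end of the operation. There are two cases.
\begin{itemize}
\item Step 5 performs a work step. Then the final debt is at least $P-O(1)$ by Lemma \ref{lem:work}. The operation thus makes at most $bH+O(1)$ comparisons.
\item Step 5 performs no work step. Steps 1 and 2 together make at most as many comparisons as the initial debt, which is at most $4H+O(1)$. Step 3 makes at most $7H+O(1)$, and the rest $O(1)$. The total is at most $11H+O(1)\leq bH+O(1)$.
\end{itemize}
In both cases the bound is $\lg n+O(1)$.

The debt is $O(H+1)$ at all times, so steps 1 and 5 perform $O(H+1)$ work steps. Steps 2 and 3 take $O(H+1)$ time, including the computation of $\pi(m)$.
\qed
\end{proof}

The space used is linear. The forest has at most $W\leq Kn$ leaves, and fewer inner nodes than leaves. The violation structure takes $O(H+1)$ words. The header of a guarded list is released with its last guard, and a retired header with the last violation that points to it.

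\section{Lowering the Additive Term}\label{sec:bags}

Call the structure just described the \emph{inner queue}. Choose an integer $C_0$ such that an inner insertion makes at most $C_0$ comparisons, and an inner deletion among $N$ items makes at most $\lg N+C_0$. An inner \Findmin{} makes none. Given an integer $k\geq0$, put $\tau=2^{k+2C_0+13}$. We group the elements so that the inner queue holds at most $n/\tau$ items.

A \emph{bag} consists of a sorted \emph{prefix} and at most four further sorted lists, whose elements are all larger than those of the prefix. The prefix of a non-empty bag is non-empty, and bags are compared by their first elements. Let $|X|$ be the size of a bag $X$, and let $u(X)$ be the number of its elements outside the prefix. A \emph{merge step} moves the smallest of these to the end of the prefix, using at most three comparisons. Each element points to its bag. One possibly empty bag, the \emph{spare}, is kept aside, and all other bags are stored in the inner queue. We maintain two conditions.

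\begin{description}
\item[(B1)] A bag $X$ in the inner queue has $2\tau<|X|<6\tau$ and $u(X)\leq3(|X|-2\tau)$.
\item[(B2)] The spare $S$ has $|S|<3\tau$ and $u(S)\leq3\max\{0,|S|-\tau\}$. It has at most two lists besides its prefix.
\end{description}

Bags have constant size, so the constant-time operations can afford to sort them completely. For \Findmin{}, compare the minimum of the inner queue with that of the spare. For \Decrease{}, sort the affected bag and, unless it is the spare, call the inner \Decrease{} on it. For \Insert{}, add the element to the spare and sort the spare. For \Meld{}, meld the inner queues, unite the spares, and sort the union. In the last two operations, a spare that now has at least $3\tau$ elements is inserted into the inner queue and replaced by an empty one.

To delete an element from a bag $X$, first delete $X$ from the inner queue, unless it is the spare. Unlink the element, and perform three merge steps, or as many as are possible. This preserves the bound on $u(X)$ and leaves the prefix non-empty if $X$ is non-empty. If $X$ is the spare, we are done. If it is not, and $|X|>2\tau$, reinsert it into the inner queue.

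In the remaining case $|X|=2\tau$, and so $X$ is sorted. Form a bag $Y$ whose lists are $X$ and the at most three lists of the spare, counting its prefix. Perform one merge step on $Y$.
\begin{itemize}
\item If $|Y|\geq3\tau$, insert $Y$ into the inner queue and start an empty spare. Here $|Y|<5\tau$ and $u(Y)\leq|Y|\leq3(|Y|-2\tau)$, so (B1) holds.
\item If $|Y|<3\tau$, make $Y$ the spare. The old spare had fewer than $\tau$ elements and was therefore sorted. Thus $Y$ has at most two lists besides its prefix. Also $u(Y)\leq|Y|\leq3(|Y|-\tau)$, since $|Y|\geq2\tau$. So (B2) holds.
\end{itemize}

\begin{lemma}\label{lem:bags}
A deletion makes at most $\max\{0,\lg n-k\}$ element comparisons.
\end{lemma}

\begin{proof}
If $n\leq\tau$, the inner queue is empty and the spare is sorted, so no comparison is made. Let $n>\tau$. The operation makes at most one comparison to find the minimum, four merge steps, one inner insertion, and one inner deletion among at most $n/\tau$ bags. The total is at most $\lg(n/\tau)+2C_0+13=\lg n-k$.
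\qed
\end{proof}

\section{Summarizing the Results}\label{sec:summary}

For fixed $k$, the bags add only constant time to each operation and keep the space linear. Lemmas \ref{lem:correct}--\ref{lem:bags} therefore give the following.

\begin{theorem}\label{thm:main}
For every fixed integer $k\geq0$ there is a deterministic priority queue for the word RAM with the following guarantees, where $n$ is the number of elements stored before the operation. The operations \Findmin{}, \Insert{}, \Decrease{}, and \Meld{} take $O(1)$ worst-case time. The operations \Delete{} and \Deletemin{} take $O(\lg n)$ worst-case time and make at most $\max\{0,\lg n-k\}$ element comparisons. The queue occupies $O(n)$ words.
\end{theorem}

The standard sorting argument shows that this is best possible. Suppose that \Insert{} makes at most $t$ comparisons, and that finding and deleting the minimum of $i$ elements makes at most $d(i)$. Sorting by $n$ insertions and $n$ deletions gives $tn+\sum_{i=1}^n d(i)\geq\lg n!$. In other words, the average of $\lg i-d(i)$ over $i\leq n$ is at most $t$. Hence $\lg n-d(n)$ cannot tend to infinity when $t$ is a constant, even for a queue that offers neither \Decrease{} nor \Meld{}.

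\section{Conclusions}

Constant-time \Decrease{} and \Meld{} need not cost a deletion any comparisons beyond those required for sorting. In its comparison count, Theorem \ref{thm:main} improves on every earlier row of Table \ref{table:results}, while supporting all four constant-time operations.

The construction has two limitations.
\begin{itemize}
\item The constants in the running times are enormous. The result settles the comparison complexity, but it does not yield a practical data structure.
\item We use random access and word operations to find the bucket of a given rank and the highest overfull bucket. Strict Fibonacci heaps \cite{BLT25} avoid the first need by forgetting the ranks of the smaller queue in a \Meld{}, whereas our comparison bound relies on keeping them.
\end{itemize}
We have not been able to remove the second limitation. Whether a worst-case optimal priority queue on a pointer machine can delete with $\lg n+O(1)$ comparisons remains open.

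\end{document}
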